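\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,breaklinks]{hyperref}
\usepackage[top=2.2cm,bottom=2.2cm,right=2cm,left=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\qgraph}[1]{\mathsf{QG}_{#1}}
\newcommand{\hgraph}[1]{\mathsf{HG}(#1)}
\newcommand{\bchi}{\chi_{\mathrm{Bor}}}
\DeclareMathOperator{\GL}{GL}

\title{A short proof of the dichotomy for Borel colorings of quadratic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quadratic graph of a quadratic form $Q$ joins two vectors $v,w$ when $Q(v-w)=1$. Bardestani and Mallahi-Karai proved that, for a non-degenerate form over a local field of characteristic zero, this graph has finite Borel chromatic number exactly when $Q$ is anisotropic. Earlier proofs of the hard direction rest on harmonic analysis, van der Waerden's theorem or ergodic theory. We derive it in a few lines from the Baire category theorem and the fact that a hyperbola approaches its asymptote. In both directions our argument treats all local fields at once, including those of positive characteristic.
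\end{abstract}

%=====================================================================
\section{Introduction}

How many colors does the Euclidean plane need if points at distance one must be colored differently? This is the Hadwiger-Nelson problem, whose history is told in~\cite{Soifer}. Seven colors suffice, de Grey~\cite{deGrey} showed that five are necessary, and a recent preprint~\cite{OpenAI} raises the lower bound to six.

A coloring of the vertices of a graph $\G$ is {\it proper} if adjacent vertices receive different colors, and $\chi(\G)$ is the least number of colors in a proper coloring. If the vertices form a topological space, a coloring is called {\it Borel} when every color class is a Borel set. Allowing only such colorings gives the {\it Borel chromatic number} $\bchi(\G)$.

The problem makes sense for any quadratic form $Q$ on a finite-dimensional vector space $V$ over a field $F$. The {\it quadratic graph} $\qgraph{\Q}$ of the pair $\Q=(V,Q)$ has vertex set $V$ and an edge between $v$ and $w$ whenever $Q(v-w)=1$. We call $Q$ {\it non-degenerate} if the bilinear form
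\[ b(v,w)=Q(v+w)-Q(v)-Q(w) \]
is non-degenerate. We call it {\it anisotropic} if it vanishes only at the origin, and {\it isotropic} otherwise. The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}\label{main}
Let $Q$ be a non-degenerate quadratic form on a vector space $V$ of finite dimension $n\ge 2$ over a local field $F$, and let $\Q=(V,Q)$. Then $\bchi(\qgraph{\Q})<\infty$ if and only if $Q$ is anisotropic.
\end{theorem}

In characteristic zero this is the main theorem of Bardestani and Mallahi-Karai~\cite{BMK}, who expected it to hold in positive characteristic too. The difficulty is to show that an isotropic form needs infinitely many colors. They truncate the hyperbola $xy=1$, apply the spectral bound of Bachoc, DeCorte, de Oliveira Filho and Vallentin~\cite{SBO}, and estimate the resulting oscillatory integrals, by van der Corput's lemma over $\RR$ and by $p$-adic Bessel functions over $\QQ_p$.

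Davies~\cite{Davies} later observed that the graph of $x^2-y^2$ on $\QQ^2$ has infinite ordinary chromatic number, which implies the isotropic case in characteristic zero. This is the simplest earlier route that we know. It is a brief deduction from a theorem of Graham~\cite{Graham} on monochromatic right triangles of prescribed area, and Graham's theorem is proved by repeated use of van der Waerden's theorem. Density versions have been obtained by classifying invariant measures, by Bj\"orklund and Fish~\cite{BF} over countable fields and by Goswami and Liu~\cite{GL} over the integers. We use none of these results.

Here is the idea of our proof. Suppose that a finite coloring of the plane is locally constant. Some color, say red, occurs on an unbounded part of the horizontal axis. Fix a red point $(s,0)$, and take another red point $(t,0)$ very far away. The neighbor $(s,1/(s-t))$ of $(t,0)$ in the graph of the form $xy$ is very close to $(s,0)$, so it is red as well, and the coloring is not proper. This argument looks at only countably many points, and on a generic translate of a countable set a finite Borel coloring {\it is} locally constant. For anisotropic forms, we cover $V$ by finitely many translates of one open set that contains no edge.

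The ingredients are familiar. The reduction to the form $xy$ is the one in~\cite{BMK}, and the three points above form the right triangle of~\cite{Graham,Davies}. Baire category is a standard source of lower bounds for Borel chromatic numbers~\cite{KST}. Pairing a density point with a very distant point is a known way to find triangles of given area in measurable sets; see for instance~\cite{Koizumi}. Coloring by translates of a sparse union of small cells goes back at least to Larman and Rogers~\cite{LR}. What we have not found in the literature is the observation that generic continuity near the asymptote already settles the isotropic case.

The application given in~\cite{BMK} carries over. Let $\Gamma_n(F)$ be the {\it regular graph}, in which distinct matrices $g,h\in\GL_n(F)$ are joined when $g+h$ is singular.

\begin{theorem}\label{app}
If $F$ is a local field of characteristic other than $2$, then $\bchi(\Gamma_n(F))$ is infinite for every $n\ge2$.
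\end{theorem}

\begin{remark}
Our argument uses the regularity of the color classes in an essential way, so it does not recover Davies's result on arbitrary colorings. Nor does it give the numerical bounds for truncated hyperbolas that serve as intermediate steps in~\cite{BMK}.
\end{remark}

Section~\ref{prel} contains two elementary lemmas. Theorem~\ref{main} is proved in Section~\ref{sec-proof}, and Theorem~\ref{app} in Section~\ref{application}.

%=====================================================================
\section{Preliminaries}\label{prel}

Throughout, $F$ is a local field, that is, a locally compact field that is not discrete. All we need is that its topology is given by a non-trivial absolute value $|\cdot|$, for which $F$ is complete and closed balls are compact~\cite[Chapter I]{Weil}. We give $F^n$ the norm $\|v\|=\max_i|v_i|$.

\subsection{Borel colorings on countable sets}

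A set is {\it meager} if it is a countable union of nowhere dense sets. We use two textbook facts~\cite[8.4 and 8.22]{Kechris}.
\begin{itemize}
\item[(a)] A non-empty complete metric space is not meager in itself (the Baire category theorem).
\item[(b)] For every Borel set $A$ there is an open set $U$ such that the symmetric difference $A\triangle U$ is meager.
\end{itemize}
Fact (b) holds because the sets with this property include the open sets and form a $\sigma$-algebra; for complements, note that the boundary of an open set is nowhere dense.

\begin{lemma}\label{generic}
Let $c:F^2\to\{1,\dots,k\}$ be Borel and let $D\subseteq F^2$ be countable. Then for some $z\in F^2$ the function $d\mapsto c(z+d)$ is locally constant on the subspace $D$.
\end{lemma}

\begin{proof}
By (b) there are open sets $U_1,\dots,U_k$ such that $M=\bigcup_i\big(c^{-1}(i)\triangle U_i\big)$ is meager. The set $\bigcup_{d\in D}(M-d)$ is also meager, so by (a) it misses some $z\in F^2$. For $d\in D$ we have $z+d\notin M$, and hence $c(z+d)=i$ if and only if $d$ lies in the open set $U_i-z$.
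\end{proof}

\subsection{Quadratic graphs and the hyperbola graph}

As in~\cite{BMK}, the {\it hyperbola graph} $\hgraph{F}$ is the quadratic graph of the form $xy$ on $F^2$. Thus $(x,y)$ and $(x',y')$ are adjacent when $(x-x')(y-y')=1$.

\begin{lemma}\label{plane}
If $Q$ is non-degenerate and isotropic, then $\bchi(\qgraph{\Q})\ge\bchi(\hgraph{F})$.
\end{lemma}

\begin{proof}
Choose $e\neq0$ with $Q(e)=0$, then $w$ with $b(e,w)=1$, and put $f=w-Q(w)e$. Then $Q(f)=Q(w)-Q(w)b(w,e)=0$. Also $b(e,f)=1$, because $b(e,e)=2Q(e)=0$. Therefore $Q(xe+yf)=xy$. The continuous linear map $(x,y)\mapsto xe+yf$ thus sends edges of $\hgraph{F}$ to edges of $\qgraph{\Q}$, and proper Borel colorings pull back along it.
\end{proof}

%=====================================================================
\section{Proof of the main theorem}\label{sec-proof}

\subsection{The case of isotropic forms}\label{iso}

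\begin{proof}[Proof of Theorem~\ref{main} for isotropic forms]
By Lemma~\ref{plane}, it is enough to show that no Borel coloring $c:F^2\to\{1,\dots,k\}$ of $\hgraph{F}$ is proper. Let $K\subseteq F$ be the subfield generated by one element of absolute value greater than $1$. It is countable and unbounded. Translations are automorphisms of $\hgraph{F}$, so by Lemma~\ref{generic} we may assume that the restriction of $c$ to $K^2$ is locally constant.

There are only finitely many colors, so for some color $i$ the set
\[ T=\{t\in K: c(t,0)=i\} \]
is unbounded. Fix $s\in T$. As $|t|\to\infty$ with $t\in T\setminus\{s\}$, the point
\[ p_t=\Big(s,\frac1{s-t}\Big)\in K^2 \]
tends to $(s,0)$. Hence $c(p_t)=i=c(t,0)$ once $|t|$ is large. But $p_t-(t,0)=\big(s-t,\frac1{s-t}\big)$, so $p_t$ and $(t,0)$ are adjacent.
\end{proof}

\subsection{The case of anisotropic forms}

\begin{proof}[Proof of Theorem~\ref{main} for anisotropic forms]
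Identify $V$ with $F^n$. The continuous function $|Q|$ has no zero on the compact set $\{u:\|u\|=1\}$, so its values there lie in $[R^{-2},r^{-2}]$ for some $0<r\le R$. If $Q(v)=1$ and $\lambda$ is a coordinate of $v$ of largest absolute value, then $\|v/\lambda\|=1$ and $|Q(v/\lambda)|=\|v\|^{-2}$. The distance between adjacent vertices therefore lies in $[r,R]$.

Let $U=\{v:\|v\|<r/2\}$, and let $P\subseteq V$ be a maximal set whose points are at mutual distances greater than $R+r$. Any two points of the open set $P+U$ are at distance less than $r$ or greater than $R$, so no translate of $P+U$ contains an edge. By maximality $V=P+B$, where $B=\{v:\|v\|\le R+r\}$. The compact set $B$ is covered by finitely many translates $U+w_1,\dots,U+w_m$, and so
\[ V=\bigcup_{j=1}^m\,(P+U+w_j). \]
Giving $v$ the least $j$ with $v\in P+U+w_j$ defines a proper Borel coloring with at most $m$ colors.
\end{proof}

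This completes the proof of Theorem~\ref{main}.

\begin{remark}[Measurable colorings]
The spectral method also applies to Haar measurable color classes, and so does the asymptote. Suppose that an isotropic $\qgraph{\Q}$ as in Theorem~\ref{main} has a proper measurable coloring $c$ with values in $\{1,\dots,k\}$. By Fubini's theorem $c$ is measurable on some translate of the plane $Fe+Ff$ of Lemma~\ref{plane}, so we may assume that the graph is $\hgraph{F}$. By Fubini's theorem again, $c(t,\cdot)$ is measurable for all $t$ in a conull, hence unbounded, set $T\subseteq F$. Let $\mu$ be the Haar measure on $F$ that gives $I=\{y:|y|\le1\}$ mass $1$. For distinct $s,t\in T$ put
\[ E(s,t)=\{y\in I: c(s,y)=c(t,y)\},\qquad h=\frac1{s-t}. \]
Since $(t,y)$ is adjacent to $(s,y+h)$, every $y\in E(s,t)$ satisfies $c(s,y+h)\ne c(s,y)$. Fix $s$, and let $\varphi(y)=c(s,y)$ for $|y|\le2$ and $\varphi(y)=0$ otherwise. When $|h|\le 1$ we get
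\[ \mu(E(s,t))\le\int_F|\varphi(y+h)-\varphi(y)|\,\mathrm{d}\mu(y). \]
For any $\varphi\in L^1(F)$ this integral tends to $0$ as $h\to0$~\cite[1.1.5]{Rudin}, so $\mu(E(s,t))\to0$ as $|t|\to\infty$. We can thus choose distinct $t_0,\dots,t_k\in T$, one after another, with $\mu(E(t_i,t_j))<(k+1)^{-2}$ for all $i<j$. The measures of these sets add up to less than $1$. Yet the sets cover $I$, because two of the $k+1$ points $(t_i,y)$ always share a color. This is a contradiction.
\end{remark}

%=====================================================================
\section{Application to regular graphs}\label{application}

We use the embedding of the hyperbola graph found in~\cite[Section 4]{BMK}, padded with an identity block.

\begin{proof}[Proof of Theorem~\ref{app}]
For $(x,y)\in F^2$, the block diagonal matrix
\[ a(x,y)=\begin{pmatrix}1-4xy&-2x\\ 2y&1\end{pmatrix}\oplus I_{n-2} \]
has determinant $1$, and expanding gives
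\[ \det\big(a(x,y)+a(x',y')\big)=2^n\big(1-(x-x')(y-y')\big). \]
The map $a:F^2\to\GL_n(F)$ is continuous, and it is injective because $2\ne0$ in $F$. It therefore sends edges of $\hgraph{F}$ to edges of $\Gamma_n(F)$. A finite proper Borel coloring of $\Gamma_n(F)$ would pull back to one of $\hgraph{F}$, which Section~\ref{iso} rules out.
\end{proof}

%=====================================================================
\end{document}
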